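# A Symmetric Polynomial Approach to Coded Caching for Multiaccess Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the multiaccess coded caching system with $N$ files, $K$ cache-nodes on a cycle, and $K$ users who each read $L$ consecutive cache-nodes. Cheng, Wan, Liang, Zhang and Caire proved that the load $\frac{K-tL}{t+1}$ is achievable at memory $\frac{Nt}{K}$ whether or not $L$ divides $K$. We give a short, self-contained proof of their theorem, including its subpacketization. The server broadcasts one explicit symmetric polynomial in $t+1$ variables. A user removes all interference by a single substitution, and then obtains its missing packets one at a time by evaluation. The same argument attains the smaller load that Wan, Wei, Cheng and Caire recently obtained from minors of a random matrix, and it works over every finite field with at least $K$ elements.

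## I. Introduction

A network can lower its peak traffic by storing parts of a library near the users before their requests are known. Maddah-Ali and Niesen (MN) [1] showed that the stored data also allow one coded transmission to serve several requests. If each of $K$ users has a private cache holding a fraction $t/K$ of the library, their scheme broadcasts only $\frac{K-t}{t+1}$ files. This amount is called the *load*.

### A. Multiaccess caching

In the model of Hachem, Karamchandani and Diggavi [2], the caches are shared, and each user reads $L$ neighbouring cache-nodes on a cycle. When $L$ divides $K$, they reduced the problem to separate MN problems and achieved the load

$$R_1=\frac{K-tL}{t+1}. \tag{1}$$

Reddy and Karamchandani [3] introduced a placement for arbitrary $K$ and $L$ in which no user sees a packet twice. Cheng et al. [4] then achieved (1) with no divisibility assumption, by transforming the placement delivery array (PDA) of the MN scheme. Other schemes that achieve or improve on (1) appear in [5] and, for $K\ge(t+1)L$, in [6]. Most recently, Wan, Wei, Cheng and Caire [7] determined the optimal load under the placement of [3]. Theirs is the closest work to the present paper.

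### B. Contribution and paper organization

We prove the main theorem of [4] from a single delivery formula, equation (7) below. Each missing packet is multiplied by a polynomial that vanishes at the other users who cannot read it, and this polynomial is repeated in $t+1$ variables. The first variable removes the interference. The other $t$ variables separate the packets that a user wants. The repetition makes the sum symmetric, so few of its coefficients have to be sent.

The placement is that of [3], the zero-load point is that of [2], and the load that (7) attains was first obtained in [7]. Our contribution is the formula and its decoding argument. Triangular evaluation of polynomials is a standard combinatorial tool [9]. Polynomial representations of graphs were used in [10], and they bound the minrank, which governs linear index coding [11]. Symmetric polynomials evaluated at user labels are familiar from key distribution [12], and multivariate polynomials are applied to a different caching problem in [13].

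Section II gives the model and the known results. Section III states the theorems, compares the available proofs, and works through an example. Section IV contains the complete proof, and Section V concludes. The Appendix, which the proof does not use, treats delivery by XORs alone.

### Notations

- $[a:b]=\{a,a+1,\ldots,b\}$. Users and cache-nodes are both labelled by $[0:K-1]$.
- The *window* of $k$ is $\mathcal I_k=\{k,k+1,\ldots,k+L-1\}$, with its elements reduced modulo $K$.
- A set of integers is *spaced* if any two of its elements differ by at least $L$.
- For $t\in[0:\lfloor K/L\rfloor]$ we write $r=K-tL$.

## II. System Model and Related Works

### A. Multiaccess coded caching model

In the $(K,L,M,N)$ problem, where $1\le L\le K$, a server holds files $W_1,\ldots,W_N$ of equal length. User $k$ reads the cache-nodes in $\mathcal I_k$ at no cost and hears an error-free broadcast from the server. A scheme has two phases.

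- **Placement phase.** Every file is cut into $F$ equal packets, where $F$ is the *subpacketization*. Each cache-node stores at most $MF$ packets' worth of data, chosen before the demands are known. The placement is *uncoded* if the stored data are packets of the files.
- **Delivery phase.** User $k$ requests $W_{d_k}$, and the demands are public. The server broadcasts coded packets from which every user, with the help of its window, must recover its file.

The pair $(M,R)$ is *achievable* if some scheme broadcasts at most $RF$ packets for every demand vector.

As usual, files are long. A packet of $b\ge\log_2K$ bits is an element of $\mathbb F_{2^b}$, so we regard packets as elements of a finite field $\mathbb F$ with $|\mathbb F|\ge K$.

### B. Known results

The next two results are quoted for comparison. Neither is used in our proofs.

**Lemma 1** ([2]). The point $(N/L,0)$ is achievable. If $L\mid K$, then $(Nt/K,R_1)$ is achievable for every $t\in[0:K/L]$. $\square$

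**Lemma 2** ([7, Theorem 1]). Let $N\ge K$ and $t\in[0:\lfloor K/L\rfloor]$. Under the placement of [3], recalled in Section IV-A, the optimal load at $M=Nt/K$ is $\frac{r(r+t)}{K(t+1)}$. $\square$

## III. Main Results

### A. Main results and comparison of proofs

Our goal is the following theorem.

**Theorem 1** (Cheng et al. [4, Theorem 1]). In the $(K,L,M,N)$ problem, one can achieve the lower convex envelope of $(N/L,0)$ and the points

$$(M,R_1)=\left(\frac{Nt}{K},\frac{K-tL}{t+1}\right),\qquad t\in[0:\lfloor K/L\rfloor]. \tag{2}$$

The point indexed by $t$ is achieved with uncoded placement and subpacketization $F=K\binom{K-t(L-1)}{t}$. $\square$

The construction gives the following sharper statement with no extra work.

**Theorem 2.** Let $t\in[0:\lfloor K/L\rfloor]$. Over any finite field with at least $K$ elements, the scheme of Section IV has uncoded placement, memory $M=Nt/K$, and subpacketization and load

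$$F_0=\frac{K}{r+t}\binom{r+t}{t},\qquad R_0=\frac{r+t}{K}\cdot\frac{r}{t+1}. \tag{3}$$

$\square$

The earlier routes to the load (1) compare with ours as follows.

- **Comparison to [4].** That proof splits the scheme into $K$ rounds and converts the MN PDA into three successive arrays. It transfers the PDA labels through a bijection in each row, derives a condition under which the result is decodable, and verifies that condition for the MN PDA. Our proof has one round and needs no underlying shared-link scheme, arrays or relabelling. It never has to decide which packets share a transmission.
- **Comparison to [5].** That proof decomposes the delivery into structured index coding problems, colours each of them, and invokes the local chromatic number theorem of [8]. The resulting load is a sum over weak compositions, which must then be compared with (1). We use no index coding theorem, and our load comes from counting monomials.
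- **Comparison to [6].** That construction fills and verifies a delivery array in three cases, and it requires $K\ge(t+1)L$. Ours has one delivery rule and no such restriction.
- **Comparison to [7].** That scheme has the parameters (3). As described in the introduction of [7], its coefficients are selected minors of a random matrix, and one must show that they align the interference while the desired signal keeps full rank and stays separable. Our coefficients involve no random or generic choice. Alignment is a common root, and full rank is a triangular system with a nonzero diagonal. We have not compared the two schemes coefficient by coefficient, and they may be algebraically related.

### B. Sketch of the proposed scheme

Take the running example of [4], namely $(K,L,M,N)=(8,3,2,8)$, so that $t=r=2$. We work over $\mathbb F_{11}$ and put

$$g_j=(x_0-j)(x_1-j)(x_2-j).$$

Each file has $12$ packets, one for each pair of cache-nodes at cyclic distance at least $3$. A packet is stored at both nodes of its pair $\mathcal T$, and exactly two users $k,j$ cannot read it. The server adds up the $12$ expressions

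$$W_{d_k,\mathcal T}\,g_j+W_{d_j,\mathcal T}\,g_k.$$

The sum is a linear combination of the four polynomials

$$1,\qquad x_0+x_1+x_2,\qquad x_0x_1+x_0x_2+x_1x_2,\qquad x_0x_1x_2,$$

so four packets describe it.

User $0$ misses the pairs $\{4,7\}$, $\{3,7\}$ and $\{3,6\}$. After subtracting the terms that it can read, it holds

$$W_{d_0,\{4,7\}}\,g_1+W_{d_0,\{3,7\}}\,g_4+W_{d_0,\{3,6\}}\,g_7+\big(W_{d_1,\{4,7\}}+W_{d_4,\{3,7\}}+W_{d_7,\{3,6\}}\big)g_0 .$$

It evaluates this polynomial at its own label followed by the label of a missing packet.

- At $(0,4,7)$ only $g_1$ is nonzero, which gives $W_{d_0,\{4,7\}}$.
- At $(0,3,7)$ only $g_1$ and $g_4$ are nonzero, which now gives $W_{d_0,\{3,7\}}$.
- At $(0,3,6)$ only $g_0$ vanishes, which now gives $W_{d_0,\{3,6\}}$.

The load is $4/12=1/3$ with $12$ packets per file. Theorem 1 asks for load $2/3$ with $48$ packets per file.

## IV. Proofs of Theorem 1 and Theorem 2

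Fix $t\in[0:\lfloor K/L\rfloor]$ and any distinct elements $\alpha_0,\ldots,\alpha_{K-1}\in\mathbb F$.

### A. Placement strategy

Let $\mathfrak T$ be the family of $t$-subsets $\mathcal T\subseteq[0:K-1]$ whose windows $\mathcal I_c$, $c\in\mathcal T$, are pairwise disjoint. Cut each file $W_n$ into packets $W_{n,\mathcal T}$, $\mathcal T\in\mathfrak T$, and store $W_{n,\mathcal T}$ at the cache-nodes in $\mathcal T$. Every packet is stored $t$ times, and $\mathfrak T$ is invariant under rotation. Hence each cache-node uses memory $Nt/K$.

### B. Packets missed by the users

The set of users who *miss* $\mathcal T$ is

$$\mathcal B_{\mathcal T}=\{k:\mathcal I_k\cap\mathcal T=\emptyset\}.$$

The users who read cache-node $c$ form the set $\mathcal I_c$ rotated back by $L-1$. For $c\in\mathcal T$ these sets are disjoint, so $|\mathcal B_{\mathcal T}|=K-tL=r$.

If $r=0$, nothing has to be sent. The windows then tile the cycle, so $\mathfrak T$ consists of the $L$ residue classes modulo $L$, and (3) holds. From now on let $r\ge1$.

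Subtracting $(i-1)(L-1)$ from the $i$-th smallest element of a spaced set shows that an interval of $n$ integers has

$$\binom{n-(m-1)(L-1)}{m} \tag{4}$$

spaced $m$-subsets. The sets missed by user $0$ are exactly the spaced $t$-subsets of $[L:K-1]$, so by rotation every user misses $\binom{r+t-1}{t}$ sets. Counting the pairs $(k,\mathcal T)$ with $k\in\mathcal B_{\mathcal T}$ in two ways gives

$$|\mathfrak T|=\frac Kr\binom{r+t-1}{t}=F_0. \tag{5}$$

### C. Delivery strategy

For $\mathcal T\in\mathfrak T$ and $k\in\mathcal B_{\mathcal T}$, let

$$p_{k,\mathcal T}(x)=\prod_{j\in\mathcal B_{\mathcal T}\setminus\{k\}}(x-\alpha_j). \tag{6}$$

The server broadcasts the polynomial

$$\boxed{\;X(x_0,\ldots,x_t)=\sum_{\mathcal T\in\mathfrak T}\ \sum_{k\in\mathcal B_{\mathcal T}}W_{d_k,\mathcal T}\;p_{k,\mathcal T}(x_0)\,p_{k,\mathcal T}(x_1)\cdots p_{k,\mathcal T}(x_t).\;} \tag{7}$$

It is symmetric and has degree at most $r-1$ in each variable. It is therefore determined by the coefficients of the monomials $x_0^{e_0}\cdots x_t^{e_t}$ with $0\le e_0\le\cdots\le e_t\le r-1$. There are

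$$\binom{r+t}{t+1}=\frac{r}{t+1}\binom{r+t}{t}=R_0F_0$$

such coefficients, and each is one packet. The load is thus $R_0$.

### D. Decoding

The $\alpha_j$ are arbitrary distinct elements, so after rotating the labels it suffices to treat user $0$.

This user can read every packet $W_{n,\mathcal T}$ with $0\notin\mathcal B_{\mathcal T}$, and it subtracts the corresponding terms from $X$. It then sets $x_0=\alpha_0$. By (6), every remaining term with $k\ne0$ vanishes. What is left involves only the packets that it wants:

$$Y(x_1,\ldots,x_t)=\sum_{\mathcal T:\ 0\in\mathcal B_{\mathcal T}}W_{d_0,\mathcal T}\;p_{0,\mathcal T}(\alpha_0)\,p_{0,\mathcal T}(x_1)\cdots p_{0,\mathcal T}(x_t). \tag{8}$$

Let $\mathcal S=\{s_1,\ldots,s_t\}\in\mathfrak T$ be missed by user $0$, and consider $Y(\alpha_{s_1},\ldots,\alpha_{s_t})$. We have $p_{0,\mathcal T}(\alpha_0)\neq0$, and no $s_i$ equals $0$. So the coefficient of $W_{d_0,\mathcal T}$ is nonzero exactly when no $s_i$ lies in $\mathcal B_{\mathcal T}$, that is, when

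$$\mathcal T\text{ meets each of the windows }\mathcal I_{s_1},\ldots,\mathcal I_{s_t}. \tag{9}$$

Condition (9) holds for $\mathcal T=\mathcal S$. Suppose that it holds for another set $\mathcal T$ in (8). The $t$ windows are disjoint, so $\mathcal T=\{c_1,\ldots,c_t\}$ with $c_i\in\mathcal I_{s_i}$. Any part of $\mathcal I_{s_i}$ that wraps past $K-1$ lies in $\mathcal I_0$, which $\mathcal T$ avoids. Hence $c_i\ge s_i$ for all $i$, and $\mathcal T$ has a strictly larger sum of elements than $\mathcal S$.

User $0$ now takes its missing sets $\mathcal S$ in decreasing order of their sums, breaking ties arbitrarily. At each step, $Y(\alpha_{s_1},\ldots,\alpha_{s_t})$ is a nonzero multiple of $W_{d_0,\mathcal S}$ plus a known combination of packets already decoded. So the user recovers its whole file, whatever the demands are. This proves Theorem 2. $\blacksquare$

### E. Proof of Theorem 1

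Since $r+t=K-t(L-1)\le K$, we have $R_0\le R_1$, so the points (2) are achievable. The subpacketization in Theorem 1 equals $(r+t)F_0$. To obtain exactly this value, cut each file into $r+t$ equal parts and run the scheme on each part.

For the point $(N/L,0)$, cut each file into $L$ packets and view them as the coefficients of a polynomial of degree less than $L$. Cache-node $c$ stores the value at $\alpha_c$ of each of these $N$ polynomials, which takes memory $N/L$. Every user reads $L$ values of its polynomial and interpolates.

Finally, running two schemes on complementary fractions of every file achieves the corresponding convex combination of their memories and loads. This gives the lower convex envelope. $\blacksquare$

**Remark 1.** When $L\nmid K$, every scheme achieving $(N/L,0)$ needs coded placement. With uncoded placement and zero load, each packet must be read by all $K$ users, so it must be stored at least $\lceil K/L\rceil>K/L$ times.

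## V. Conclusion

We proved the achievability theorem of Cheng et al. by broadcasting one symmetric polynomial. The proof consists of two binomial counts and one triangular evaluation. It also gives an explicit scheme, over any finite field with at least $K$ elements, for the load shown in [7] to be optimal under this placement. The transformation in [4] applies to other PDAs as well, and we have not addressed those extensions.

## Appendix: Delivery by XORs Alone

Theorem 1 does not prescribe a packet length, and Section IV uses packets of at least $\log_2K$ bits. At the points (2), the scheme of [4] uses only XORs and so works with packets of any length. We record a direct proof of this additional feature. The scheme is that of [4], described and verified without arrays.

Cut each file into $K$ equal parts. Treat the $g$-th part as follows, after rotating all labels by $g$.

**Placement.** Index the packets of the part by the spaced $t$-subsets $\mathcal T$ of $[L-1:K-1]$, and store $W_{n,\mathcal T}$ at the cache-nodes in $\mathcal T$. By (4), the part has $\binom{r+t}{t}$ packets, so $F=K\binom{r+t}{t}$. Over the $K$ rotations, each cache-node uses memory $Nt/K$.

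**Delivery.** For every spaced set of users $u_0<\cdots<u_t$ in $[0:K-1]$, send

$$\bigoplus_{i=0}^{t}W_{d_{u_i},\mathcal T_i},\qquad\text{where }\ \mathcal T_i=\{u_j+L-1:j<i\}\cup\{u_j:j>i\}.$$

Each $\mathcal T_i$ is a spaced $t$-subset of $[L-1:K-1]$. By (4), there are $\binom{r+t}{t+1}$ messages per part, so the load is $\frac{r}{t+1}=R_1$.

**Decoding.** For $j\ne i$, the set $\mathcal T_i$ contains an endpoint of the window of $u_j$. Hence each of the $t+1$ users can cancel every term but its own. Suppose that user $u$ cannot read the packet indexed by $\mathcal T=\{c_1<\cdots<c_t\}$, and let $i$ be the number of elements of $\mathcal T$ below $u$. The other elements are at least $u+L$, so

$$c_1-L+1,\ \ldots,\ c_i-L+1,\ u,\ c_{i+1},\ \ldots,\ c_t$$

is a spaced set in $[0:K-1]$. It has $u_i=u$ and $\mathcal T_i=\mathcal T$, so its message delivers $W_{d_u,\mathcal T}$ to user $u$. $\blacksquare$
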